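\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Lipschitz Free Spaces of Unions]{A Direct Proof of the Union Theorem for Lipschitz Free Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freeman and Gartland proved that a separable metric space has Lipschitz free space isomorphic to an $L^1$-space if it is the union of two subsets that have this property and have finite Nagata dimension. We give an elementary proof, consisting of one partition of unity, one Lipschitz estimate, and Pe\l czy\'nski's decomposition. It quotes no linear extension theorem, uses no nets or metric quotients, and needs the dimension hypothesis on only one of the two subsets. In a supplementary section we construct the partition of unity in a second way, which removes the dimension hypothesis altogether.
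\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper revisits the main theorem of Freeman and Gartland \cite{FG23}, which identifies the Lipschitz free space of a union of two metric spaces whose free spaces are isomorphic to $L^1$-spaces (definitions are collected in Section~\ref{S:prelims}). Our purpose is to prove that theorem directly from the definition of Nagata dimension (Theorem~\ref{T:main}). Dimension enters the new proof in a single lemma, and replacing that lemma gives a more general result (Theorem~\ref{T:general}). We discuss the two statements in turn.

\subsection{The Union Theorem}

Kaufmann \cite[Section 5]{Kau14} computed the free spaces of unions whose pieces meet orthogonally in a suitable sense. He asked whether the free space of the cusp formed by a half-line and a tangent half-parabola embeds into $L^1$. Freeman and Gartland answered this with a theorem that allows any relative position of the pieces. We prove it in the following form.

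\begin{thm}\label{T:main}
Let $X=X_1\cup X_2$ be a separable metric space, and assume that $\F(X_1)$ and $\F(X_2)$ are isomorphic to $L^1$-spaces. If at least one of $X_1,X_2$ has finite Nagata dimension, then $\F(X)$ is isomorphic to an $L^1$-space.
\end{thm}

In \cite{FG23}, both pieces are assumed to have finite Nagata dimension. The argument in \cite[Section 3]{FG23}, which is the only earlier proof we know of, adjoins a Whitney net to one piece and passes to iterated metric quotients. It applies the extension theorem of Naor and Silberman \cite{NS11}, together with a splitting lemma of Kaufmann \cite{Kau15}, to three different subsets. It also uses the theorem of C\'uth and Doucha on free spaces of ultrametric spaces \cite{CD16}, and the theorem of C\'uth, Doucha and Wojtaszczyk that $\ell^1$ is complemented in every infinite-dimensional free space \cite{CDW16}.

None of these ingredients is needed here. Call the pieces $A$ and $B$. For $x,b\in B$ and $a\in A$, we have
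\[
\delta_x=(\delta_x-\delta_b)+(\delta_b-\delta_a)+\delta_a .
\]
The first term belongs to $\F(B)$ and the last to $\F(A)$. We use only countably many pairs $(a,b)$, so each middle term can be given its own coordinate in $\ell^1$. Averaging over these pairs with a partition of unity makes the decomposition Lipschitz in $x$. After linearization, it says that $\F(X)=\F(A)\oplus W$, where $W$ is a summand of $\F(B)\oplus\ell^1$. If $A$ is the piece with the larger free space, then $\F(A)$ absorbs $W$.

This last step combines the classification of separable $L^1$-spaces with Pe\l czy\'nski's method \cite{Pel60}, and it is taken from \cite{FG23}. Our copy of $\ell^1$ plays the part of the Whitney net in that paper. The partition of unity is of the standard kind that goes back to Whitney \cite{Whi34} and was adapted to Nagata dimension by Lang and Schlichenmaier \cite[Section 5]{LS05}; see also \cite{LN05,Bas24}. We include its short construction in full. The associated projection onto $\F(A)$ is also classical. What shortens the proof is that the estimate showing this projection to be bounded can be carried out in $\F(B)\oplus\ell^1$, where it describes the kernel at the same time.

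\subsection{Unions of Arbitrary Dimension}

Aliaga and Medina \cite[Theorem 1.3]{AM26} constructed a metric space of infinite Nagata dimension whose free space is isomorphic to $\ell^1$. Thus the dimension hypothesis in Theorem~\ref{T:main} does not follow from the other hypotheses. It can nevertheless be omitted.

\begin{thm}\label{T:general}
Let $X=X_1\cup X_2$ be a separable metric space. If $\F(X_1)$ and $\F(X_2)$ are isomorphic to $L^1$-spaces, then so is $\F(X)$.
\end{thm}

Section~\ref{S:prelims} fixes notation and lists the standard facts we use. Section~\ref{S:unions} contains the entire proof of Theorem~\ref{T:main}. Section~\ref{S:general} proves Theorem~\ref{T:general} and plays no role in the proof of Theorem~\ref{T:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelims}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Lipschitz Free Spaces and $L^1$-Spaces}

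Let $(X,d)$ be a metric space with basepoint $x_0$. We write $\Lip_0(X)$ for the Banach space of real Lipschitz functions that vanish at $x_0$. The \emph{Lipschitz free space} $\F(X)$ is the closed span of the evaluations $\delta_x$ in $\Lip_0(X)^*$. Up to isometry it does not depend on $x_0$, its dual is $\Lip_0(X)$, and $\|\delta_x-\delta_y\|=d(x,y)$. We use two of its basic properties \cite[Chapter 3]{Wea18}.
\begin{itemize}
\item If $G$ is a Lipschitz map from $X$ to a Banach space $E$ and $G(x_0)=0$, then $\delta_x\mapsto G(x)$ extends to a bounded operator $\F(X)\to E$, the \emph{linearization} of $G$.
\item For nonempty $A\subset X$, the space $\F(A)$ is identified isometrically with the closed span of $\{\delta_a-\delta_{a'}: a,a'\in A\}$ in $\F(X)$.
\end{itemize}

Isomorphism of Banach spaces is denoted by $\approx$, and $\ell^1(V)$ is the $\ell^1$-sum of a sequence of copies of $V$. We call $W$ a \emph{summand} of $V$ if $V\approx W\oplus W'$ for some $W'$. This holds exactly when the identity of $W$ factors through $V$.

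An \emph{$L^1$-space} is a space $L^1(Z)$, where $Z$ is a measure space. Every separable infinite-dimensional $L^1$-space is isomorphic to $\ell^1$ or to $L^1([0,1])$ \cite[Section 4]{JL01}, and both of these satisfy $V\approx\ell^1(V)$.

Finally, the triangle inequality gives, for nonzero vectors in any normed space,
\begin{equation}\label{E:normalize}
\left\|\frac{u}{\|u\|}-\frac{v}{\|v\|}\right\|\le\frac{2\|u-v\|}{\|u\|}.
\end{equation}

\subsection{Metric Definitions}

For $Y\subset X$, put $Y(x;r):=\{y\in Y: d(x,y)\le r\}$. A number is \emph{dyadic} if it equals $2^k$ for some $k\in\mathbb{Z}$.

\begin{definition}\label{D:Nagata}
A metric space $Y$ has \emph{finite Nagata dimension} if there are $n,\gamma<\infty$ with the following property. For each $s>0$, there is a cover of $Y$ by nonempty sets of diameter at most $\gamma s$ such that each subset of $Y$ of diameter at most $s$ meets at most $n+1$ of them.
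\end{definition}

Whenever a nonempty subset $A\subset X$ is under discussion, we write
\[
w(x):=d(x,A),\qquad \Omega:=\{x\in X: w(x)>0\}.
\]

\begin{definition}
A \emph{Whitney partition for $A$} is a family $\{\phi_i\}_{i\in I}$ of functions $\Omega\to[0,1]$ such that, for some $K<\infty$ and all $x,y\in\Omega$:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} only finitely many $\phi_i(x)$ are nonzero, and $\sum_i\phi_i(x)=1$;
\item\label{W2} $\sum_i|\phi_i(x)-\phi_i(y)|\le K\,d(x,y)/w(x)$;
\item\label{W3} if some $\phi_i$ is positive at both $x$ and $y$, then $d(x,y)\le Kw(x)$.
\end{enumerate}
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lipschitz Free Spaces of Unions}\label{S:unions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X=A\cup B$ is a separable metric space and $A,B$ are nonempty. Note that $\Omega\subset B$. We start with the only step that involves dimension.

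\begin{lemma}\label{L:partition}
If $A$ or $B$ has finite Nagata dimension, then there is a Whitney partition for $A$.
\end{lemma}

\begin{proof}
Let $Y\in\{A,B\}$ satisfy Definition~\ref{D:Nagata} with constants $n,\gamma$. In either case, $d(x,Y)\le w(x)$ for $x\in\Omega$. For dyadic $r$, let $\mathcal{C}_r$ be the cover of $Y$ corresponding to $s=10r$. For each pair $i=(r,C)$ with $C\in\mathcal{C}_r$, define a $1$-Lipschitz function on $\Omega$ by
\[
\psi_i(x):=\max\bigl\{0,\ \min\{w(x)-r,\ 5r-w(x),\ 5r-d(x,C)\}\bigr\}.
\]
If $\psi_i(x)>0$, then $r<w(x)<5r$ and $C$ meets $Y(x;5r)$. Hence at most $m:=3(n+1)$ of the functions are positive at $x$. If also $\psi_i(y)>0$, then
\[
d(x,y)\le 10r+10\gamma r\le 10(1+\gamma)w(x).
\]
Given $x\in\Omega$, we may choose $r$ with $2r\le w(x)<4r$, and then $C\in\mathcal{C}_r$ with $d(x,C)<4r$. For this pair, $\psi_i(x)\ge r>w(x)/4$.

Thus $\Psi:=(\psi_i)_{i\in I}$ is a $2m$-Lipschitz map into $\ell^1(I)$ with $\|\Psi(x)\|\ge w(x)/4$. The functions $\phi_i(x):=\psi_i(x)/\|\Psi(x)\|$ satisfy \ref{W1} and \ref{W3}, and \eqref{E:normalize} gives \ref{W2} with constant $16m$.
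\end{proof}

Next we carry out the averaging described in the introduction.

\begin{theorem}\label{T:split}
If there is a Whitney partition for $A$, then $\F(X)=\F(A)\oplus W$, where $W$ is a summand of $\F(B)\oplus\ell^1$.
\end{theorem}

\begin{proof}
Take the basepoint in $A$, and discard those $\phi_i$ that vanish identically. Each remaining $\phi_i$ is continuous, so it is positive somewhere on a fixed countable dense subset of $\Omega$. By \ref{W1}, the index set $I$ is therefore countable. Choose $b_i\in\Omega$ with $\phi_i(b_i)>0$, and $a_i\in A$ with $d(a_i,b_i)\le 2w(b_i)$.

Give $E:=\F(B)\oplus\ell^1(I)$ the sum norm, and let $e_i$ be the unit vectors of $\ell^1(I)$. Define a linear contraction $J:E\to\F(X)$ and isometric maps $v_i:\Omega\to E$ by
\[
J(\mu,t):=\mu+\sum_i t_i\,\frac{\delta_{b_i}-\delta_{a_i}}{d(a_i,b_i)},
\qquad
v_i(x):=\bigl(\delta_x-\delta_{b_i},\ d(a_i,b_i)e_i\bigr).
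\]
Then $Jv_i(x)=\delta_x-\delta_{a_i}$. Put $M:=3K+2$. If $\phi_i(x)>0$, then \ref{W3} gives
\begin{equation}\label{E:size}
\|v_i(x)\|\le d(x,b_i)+2w(b_i)\le 3d(x,b_i)+2w(x)\le Mw(x).
\end{equation}
Define $G:X\to E$ by
\[
G(x):=\sum_i\phi_i(x)v_i(x)\quad (x\in\Omega),\qquad G(x):=0\quad (x\notin\Omega).
\]

We claim that $G$ is Lipschitz. Let $x,y\in X$ with $w(y)\le w(x)$. If $d(x,y)\ge w(x)$, then $\|G(x)-G(y)\|\le 2Mw(x)\le 2M\,d(x,y)$ by \eqref{E:size}. If $d(x,y)<w(x)$, then $x,y\in\Omega$ and
\[
G(x)-G(y)=\sum_i\phi_i(x)\bigl(v_i(x)-v_i(y)\bigr)+\sum_i\bigl(\phi_i(x)-\phi_i(y)\bigr)v_i(y).
\]
The first sum has norm at most $d(x,y)$. In each nonzero term of the second sum, \eqref{E:size} applies at $x$ or at $y$, and so $\|v_i(y)\|\le(M+1)w(x)$. By \ref{W2}, the second sum has norm at most $K(M+1)\,d(x,y)$. This proves the claim.

Let $T:\F(X)\to E$ be the linearization of $G$, and put $P:=\id-JT$. Then
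\[
P\delta_x=\sum_i\phi_i(x)\delta_{a_i}\quad(x\in\Omega),\qquad P\delta_x=\delta_x\quad(x\in\overline{A}).
\]
Hence $P$ is a projection onto $\F(A)$. The identity of $W:=\ker P$ is the composition of $T:W\to E$ and $(\id-P)J:E\to W$. So $W$ is a summand of $E$, and therefore of $\F(B)\oplus\ell^1$.
\end{proof}

Pe\l czy\'nski's method now disposes of $W$, as in \cite[Corollary 3.7]{FG23}.

\begin{corollary}\label{C:absorb}
Suppose there is a Whitney partition for $A$. If $V:=\F(A)$ is nonzero, $V\approx\ell^1(V)$, and $\F(B)$ is a summand of $V$, then $\F(X)\approx V$.
\end{corollary}

\begin{proof}
Since $\ell^1$ is a summand of $\ell^1(V)\approx V$, the space $W$ of Theorem~\ref{T:split} is a summand of $V\oplus V\approx V$. Write $V\approx W\oplus W'$. Then $V\approx\ell^1(W)\oplus\ell^1(W')$, and
\[
\F(X)\approx W\oplus\ell^1(W)\oplus\ell^1(W')\approx\ell^1(W)\oplus\ell^1(W')\approx V.\qedhere
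\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that both pieces are nonempty. We may also assume that $X$ is infinite, since otherwise $\F(X)$ is finite-dimensional. Each $\F(X_j)$ is finite-dimensional, isomorphic to $\ell^1$, or isomorphic to $L^1([0,1])$. Name the pieces $A$ and $B$ so that $\F(A)$ comes no earlier than $\F(B)$ in this list. Then $\F(A)$ is isomorphic to $\ell^1$ or $L^1([0,1])$, and $\F(B)$ is a summand of it. Lemma~\ref{L:partition} and Corollary~\ref{C:absorb} give $\F(X)\approx\F(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the Dimension Hypothesis}\label{S:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Partitions of Unity from the Free Space}

We show that the $L^1$ hypothesis by itself provides Lipschitz partitions of unity at every scale. The measures $u_x$ in the next proof are an infinite analogue of an $\ell^1$-oblivious routing. Such routings are built from random partitions in \cite{ZGYHS21}, and we go in the opposite direction. The refinement through dyadic scales is in the spirit of Bartal \cite{Bar96}.

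We need one more classical fact: finite-dimensional spaces, $\ell^\infty$, and $L^\infty([0,1])$ are injective, so any isomorphic embedding of one of them into a Banach space has a bounded linear left inverse \cite[Sections 2.5 and 4.3]{AK16}. For a set $S$, we view $\ell^\infty(S)^*$ as the space of bounded finitely additive measures on all subsets of $S$, with the variation norm. The unit point mass at $z$ is denoted by $\varepsilon_z$.

\begin{lemma}\label{L:scales}
Let $Y$ be a nonempty separable metric space such that $\F(Y)$ is isomorphic to an $L^1$-space. There are $\Lambda<\infty$ and, for each $x\in Y$ and dyadic $r$, a probability measure $p^r_x$ supported on a finite subset of $Y(x;5r)$, such that
\[
\|p^r_x-p^r_y\|\le \Lambda\,d(x,y)/r\qquad(x,y\in Y).
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ has more than one point. Let $S$ be the set of ordered pairs of distinct points of $Y$. The de Leeuw map
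\[
D:\Lip_0(Y)\to\ell^\infty(S),\qquad Df(s,t):=\frac{f(s)-f(t)}{d(s,t)},
\]
is an isometric embedding. Since $\Lip_0(Y)=\F(Y)^*$ is isomorphic to one of the injective spaces just listed, $D$ has a bounded left inverse $R$. Put $L:=\|R\|$ and $u_x:=R^*\delta_x$. Then $\|u_x-u_z\|\le L\,d(x,z)$ and $\int Df\,d(u_x-u_z)=f(x)-f(z)$.

Let $\nu_{x,z}$ be the sum of the two marginals of the variation $|u_x-u_z|$. This is a positive finitely additive measure on $Y$, and
\begin{equation}\label{E:nu}
\|\nu_{x,z}\|\le 2L\,d(x,z),\qquad \|\nu_{x,z}-\nu_{y,z}\|\le 2L\,d(x,y).
\end{equation}
Take $f$ to be $\min\{r,d(x,\cdot)\}$ minus its value at the basepoint. Then $|Df|\le1$, and $Df$ vanishes on pairs with both entries outside $Y(x;r)$. Consequently,
\begin{equation}\label{E:mass}
\nu_{x,z}(Y(x;r))\ge|f(x)-f(z)|=\min\{r,d(x,z)\}.
\end{equation}

We now localize these measures. Set
\[
\chi^r_x:=\min\bigl\{1,\max\{0,2-d(x,\cdot)/r\}\bigr\},\qquad
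\lambda^r_{x,z}:=\chi^r_x\cdot(\nu_{x,z}+r\varepsilon_z).
\]
The measure $\lambda^r_{x,z}$ is carried by $Y(x;2r)$. Its mass is at least $r$, by \eqref{E:mass} if $d(x,z)\ge r$ and because of the point mass otherwise. Since $|\chi^r_x-\chi^r_y|\le d(x,y)/r$, it follows from \eqref{E:nu} that
\begin{equation}\label{E:lambda}
\|\lambda^r_{x,z}-\lambda^r_{y,z}\|\le(22L+1)\,d(x,y)\quad\text{whenever } d(x,z)\le10r.
\end{equation}

Next we make their supports finite. Fix a dense sequence $z_1,z_2,\dots$ in $Y$, and let $\pi_r(t)$ be its first term lying in $Y(t;3r)$. Let $\kappa^r_{x,z}$ be the image of $\lambda^r_{x,z}/\|\lambda^r_{x,z}\|$ under $\pi_r$. If $d(x,z_j)\le r$, then $\pi_r$ maps $Y(x;2r)$ into $\{z_1,\dots,z_j\}\cap Y(x;5r)$. Thus $\kappa^r_{x,z}$ is a probability measure on a finite subset of $Y(x;5r)$, and it equals $\varepsilon_{z_1}$ if $r\ge d(x,z_1)$.

Finally, put $p^r_x:=\varepsilon_{z_1}$ for dyadic $r\ge d(x,z_1)$. For smaller dyadic $r$, define recursively
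\[
p^r_x:=\sum_z p^{2r}_x(\{z\})\,\kappa^r_{x,z}.
\]
This formula then holds for every dyadic $r$, and $p^r_x$ is a probability measure on a finite subset of $Y(x;5r)$. In particular, only points $z$ with $d(x,z)\le10r$ contribute to the sum. By \eqref{E:lambda} and \eqref{E:normalize},
\begin{align*}
\|p^r_x-p^r_y\|&\le\sum_z p^{2r}_x(\{z\})\,\|\kappa^r_{x,z}-\kappa^r_{y,z}\|+\|p^{2r}_x-p^{2r}_y\|\\
&\le 2(22L+1)\,\frac{d(x,y)}{r}+\|p^{2r}_x-p^{2r}_y\|.
\end{align*}
The last term vanishes for large $r$. Iterating the inequality and summing the geometric series proves the lemma with $\Lambda=4(22L+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:general}}

\begin{proof}
Make the same reductions as in the proof of Theorem~\ref{T:main}, and name the pieces $A,B$ as there. By Corollary~\ref{C:absorb}, it suffices to find a Whitney partition for $A$. Apply Lemma~\ref{L:scales} to $Y=B$. For $x\in\Omega$ and each pair $i=(r,z)$ with $r$ dyadic and $z\in B$, put
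\begin{align*}
\tau_r(x)&:=\max\bigl\{0,\min\{w(x)-r,\ 5r-w(x)\}\bigr\},\\
\psi_i(x)&:=\tau_r(x)\,p^r_x(\{z\}).
\end{align*}
Each $\tau_r$ is $1$-Lipschitz and bounded by $2r$, so $x\mapsto\tau_r(x)p^r_x$ is $(1+2\Lambda)$-Lipschitz. At any $x\in\Omega$, at most three of the $\tau_r$ are positive, and one of them exceeds $w(x)/4$. Hence $\Psi:=(\psi_i)_{i\in I}$ is a $6(1+2\Lambda)$-Lipschitz map into $\ell^1(I)$, each $\Psi(x)$ has finite support, and $\|\Psi(x)\|\ge w(x)/4$. If $\psi_i$ is positive at $x$ and at $y$, then $d(x,y)\le10r\le10w(x)$. By \eqref{E:normalize}, the functions $\phi_i(x):=\psi_i(x)/\|\Psi(x)\|$ form a Whitney partition for $A$.
\end{proof}

\end{document}
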